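\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\bU}{\mathbf U}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Gorenstein Calabi--Yau threefolds of degree at most 19]{The classification of arithmetically Gorenstein\\ Calabi--Yau threefolds of degree at most $19$ in $\PP^7$}
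\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the arithmetically Gorenstein Calabi--Yau threefolds in $\PP^7$ that lie on a quadric, that is, those of degree at most $19$, form exactly twelve families. Four of the families have degree $19$. We describe their general members and show that they have Picard number one.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A \emph{Calabi--Yau threefold} is a smooth projective threefold $X$ with trivial canonical bundle and $H^1(\oo_X)=0$. Suppose that $X\subset\PP^N$ is nondegenerate and arithmetically Gorenstein (aG). For $N\le6$ it is then a complete intersection or is defined by Pfaffians \cite{BE}; see \cite{KK} for further classification results in $\PP^6$. The first case not covered by such structure theorems is $N=7$. Here the degree $d$ satisfies $14\le d\le20$, and $X$ lies on $20-d$ independent quadrics.

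Coughlan, Go{\l}\k{e}biowski, G.~Kapustka and M.~Kapustka \cite{CGKK} listed eleven families in $\PP^7$ and asked whether there are others. Their main theorem produces two families of degree $19$ by smoothing an unprojection. They also announced that their list is complete for $d\le17$; we know of no published proof. Later, Schenck, Stillman and Yuan \cite{SSY} determined the possible Betti tables. Together with G.~Kapustka, M.~Kapustka and Ranestad \cite{KKRSSY}, they gave two constructions in degree $19$, as Lagrangian degeneracy loci of spinor bundles on a smooth quadric. A Betti table can carry several families, however, and these results do not bound their number.

The purpose of this paper is to complete the classification in every degree except $20$. By a \emph{family} we mean an irreducible component of the open subscheme of the Hilbert scheme that parametrises nondegenerate aG Calabi--Yau threefolds in $\PP^7$.

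\begin{thm}\label{main}
There are exactly twelve families of degree at most $19$, namely those of Table~\ref{table}. In degrees $14,15,16,17,18,19$ their number is $1,1,1,3,2,4$ respectively. The four families of degree $19$ have $h^{1,1}=1$ and $h^{1,2}=35,36,37,38$.
\end{thm}

Thus the list of \cite{CGKK} is complete for $d\le18$ and lacks exactly two families for $d=19$. We describe the general member of each family of degree $19$, as asked for in \cite{CGKK}. The theorem also corrects the Hodge numbers given there in degree $19$, see Remark~\ref{correction}.

The proof shows that a version of the construction of \cite{KKRSSY}, in which the quadric may be singular, accounts for all threefolds of degree $18$ and $19$. A quadric containing $X$ turns the resolution of $X$ into a self-dual matrix factorisation \cite{E1}, that is, a Clifford module \cite{BEH}, and $X$ is a Lagrangian degeneracy locus in the sense of \cite{EPW}. We prove that the smoothness of $X$ forces the quadric to have rank at least $5$. Kn\"orrer periodicity \cite{Kn} then leaves a small matrix problem, which we solve. The threefolds whose quadrics have linear syzygies are treated directly. We quote the Betti tables from \cite{SSY} and the examples of degree at most $18$ from \cite{CGKK}. No further computer calculation is used.

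\section{Preliminaries}

Throughout, $\PP^7=\PP(V)$, $S=\Sym V^*$, and $X\subset\PP^7$ is a nondegenerate aG Calabi--Yau threefold of degree $d\le19$. We write $I_X\subset S$ for its ideal, $H$ for the hyperplane class and $\Sigma$ for a general hyperplane section. Then $K_\Sigma=H$, $h^1(\oo_\Sigma)=0$ and $\chi(\oo_\Sigma)=8$, and $\Sigma$ has the same Betti table as $X$.

\subsection{Resolutions and Hodge numbers}\label{betti}
By \cite{BE,R}, the minimal resolution of $S/I_X$ can be written as
\begin{equation}\label{res}
0\to F_0^*\xrightarrow{d_1^*}F_1^*\xrightarrow{d_2^*}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0=S,
\end{equation}
where $F^*=\Hom(F,S(-8))$ and $F_2$ is identified with $F_2^*$ by a symmetric form. By \cite[\S2]{SSY}, one of the following holds.
\begin{enumerate}
\item[(a)] $d=14$, $I_X$ is generated by six quadrics and three quartics, and $\Tor_3(S/I_X,\C)_4\ne0$.
\item[(b)] $d=15$ and $I_X$ is minimally generated by five quadrics and a cubic.
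\item[(c)] $d=16$ and $I_X$ is generated by four quadrics.
\item[(d)] $d=17$ and the three quadrics in $I_X$ have two linear syzygies.
\item[(e)] $d=16+n$ with $n\in\{1,2,3\}$, $F_1=S(-2)^{4-n}\oplus S(-3)^{4n}$ and $F_2=S(-4)^{6n+6}$.
\end{enumerate}
In case (e) we say that $X$ has \emph{type $n$}.

The Hilbert scheme is smooth at $X$, of dimension $63+h^{1,2}(X)$; this follows from the Bogomolov--Tian--Todorov theorem, see \cite[\S1]{Sz}. In particular $X$ belongs to only one family. We also use $c_2(X)H=96-2d$ and $e(X)=2(h^{1,1}-h^{1,2})$.

\subsection{The rank of the quadrics}

\begin{lem}\label{surfaces}
The threefold $X$ contains no plane. If $F$ is an effective divisor of degree $2$ or $3$ on $X$, then $(H-F)^3\le-2$.
\end{lem}
\begin{proof}
An integral surface $F\subset X$ of degree at most $3$ is a plane, a quadric, a cubic in $\PP^3$ or a smooth cubic scroll. (The cone over a twisted cubic has embedding dimension $4$.) As $F|_F=K_F$,
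\[
d-(H-F)^3=\bigl(H^2+H(H-K_F)+(H-K_F)^2\bigr)_F,
\]
which equals $21$, $26$, $21$, $32$ in the four cases. For a plane, $H-F$ is globally generated, which contradicts $d-21<0$. So a divisor of degree $2$ or $3$ is integral, and the inequality follows.
\end{proof}

Consider a pencil in $|D|$ on $X$ without fixed components. Its base scheme $B$ is empty or a local complete intersection curve with $\omega_B=\oo_B(2D)$. Put
\[
\delta=DH^2,\qquad c=D^2H=\deg B,\qquad \iota=h^1(\Sigma,D).
\]
Riemann--Roch on $\Sigma$ gives
\begin{equation}\label{RR}
\delta=c+2\iota+16-2h^0(\Sigma,D)-2h^0(\Sigma,H-D).
\end{equation}
Multiplying sections of $D$ and of $H-D$ on $\Sigma$ gives a $1$-generic matrix of linear forms whose $2\times2$ minors vanish on $\Sigma$. By \cite{E2}, the $2\times2$ minors of a $1$-generic $a\times b$ matrix vanish in codimension at least $a+b-3$, and for $a=2$ they generate the ideal of a rational normal scroll. Note also that if $h^0(X,D)=2$, then the general member of the pencil is integral, by Bertini's theorem and $H^1(\oo_X)=0$.

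\begin{prop}\label{rank}
If $X$ has type $n$, then every quadric containing $X$ has rank at least $5$.
\end{prop}
\begin{proof}
Otherwise $X$ lies on a quadric $x_{11}x_{22}-x_{12}x_{21}$ of rank $3$ or $4$. Since $X$ is smooth, we can factor $x_{ij}=s_it_jz$ on $X$. Here $\langle s_1,s_2\rangle$ and $\langle t_1,t_2\rangle$ are pencils without fixed components, of classes $D_1$ and $D_2$, and $z$ defines a divisor $F\ge0$. So $H=D_1+D_2+F$. The quadrics through $\Sigma$ have no linear syzygy, hence $h^0(\Sigma,D_i)=h^0(\Sigma,H-D_i)=2$, and also $h^0(X,D_i)=2$. By \eqref{RR} we have $\delta_i=8+c_i+2\iota_i$, and therefore
\begin{equation}\label{budget}
c_1+c_2+2\iota_1+2\iota_2+\deg F=n\le3.
\end{equation}
If $c_i\le1$, then $B_i$ is empty or a line, and $D_i^3=-c_i$.

Suppose that $F\ne0$. Then $\deg F\ge2$ by Lemma~\ref{surfaces}, so we may assume $c_1\le1$ and $c_2=0$. Now $D_2$ is nef and $D_2^2=0$. Thus $(H-F)^3=D_1^3+3D_1^2D_2\ge-1$, contrary to the lemma. Hence $F=0$.

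We claim that $D_i^3\ge-c_i$. It suffices to treat $i=1$ and $c_1\ge2$, in which case $\iota_1=0$. A general member of $|D_2|$ is integral, so $H^1(X,D_1-H)=H^1(X,-D_2)=0$. Together with $\iota_1=0$ this gives $H^1(X,D_1)=0$. The Koszul sequence
\[
0\to\oo_X(-D_1)\to\oo_X^2\to\II_{B_1}(D_1)\to0
\]
and Serre duality give $H^2(\II_{B_1}(D_1))=0$. It follows that $H^1(B_1,D_1)=0$, so $H^1(C,D_1)=0$ for each integral curve $C\subset B_1$. Then $D_1C\ge p_a(C)-1\ge-HC$. Summing over the cycle of $B_1$ proves the claim. Finally,
\[
16+n=(D_1+D_2)^3=3(c_1+c_2)-2(D_1^3+D_2^3)\le5(c_1+c_2)\le5n,
\]
which is impossible for $n\le3$.
\end{proof}

\subsection{Clifford modules}
Fix $n\in\{1,2,3\}$ and nondegenerate quadratic spaces $U,W$ of dimension $8n$. By a \emph{Clifford module} we mean a linear map $\fie\colon V\to\Hom(W,U)$ such that
\[
\fie(v)^*\fie(v)=q(v)\,\mathrm{id}
\]
for a quadratic form $q\ne0$, where the star denotes the adjoint. Then $\fie\fie^*=q$ as well. On $Q=\{q=0\}$ the image of $\fie$ is isotropic. Polarising the identity shows that $\rk\fie=4n$ at the smooth points of $Q$.

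Put $m=3-n$ and
\[
\bU=S(1)^m\oplus(U\otimes S)\oplus S(-1)^m.
\]
We give $\bU$ the $S$-valued form which is the orthogonal sum of the form on $U$ and the hyperbolic form on the two outer summands. A \emph{Lagrangian} is a graded isotropic direct summand $L\subset\bU$ isomorphic to $S^{4n}\oplus S(-1)^m$. For $n=3$ this is just a maximal isotropic subspace of $U$. Define the $S/(q)$-module
\[
M(\fie,L)=\bU/(E_\fie+L),\qquad E_\fie=qS(1)^m\oplus\fie(W\otimes S(-1))\oplus S(-1)^m.
\]
At a point $x\in Q$ with $\rk\fie(x)=4n$, the image $\EE_x$ of $E_\fie$ in the fibre $\bU_x$ is maximal isotropic, and the fibre of $M(\fie,L)$ is dual to $\EE_x\cap L_x$. The parity of its dimension is locally constant in $(x,\fie,L)$. We call it the parity of $L$.

Every Lagrangian has an isotropic graded complement, so the group of graded isometries of $\bU$ acts transitively on the Lagrangians. This group is an extension of $GL_m\times O(U)$ by a unipotent group, and a reflection of $U$ changes the parity. Hence the Lagrangians of a given parity are parametrised by an irreducible variety.

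We say that $(\fie,L)$ \emph{presents} $X$ if $q\in I_X$ and $M(\fie,L)\cong(I_X/(q))(3)$. In this case $L$ is odd.

\begin{prop}\label{structure}
Every $X$ of type $n$ is presented by some pair $(\fie,L)$.
\end{prop}
\begin{proof}
Choose a quadric $q\in I_X$ and write $F_1=Se\oplus G$ with $d_1e=q$. Let $A\colon F_2\to G$ be the component of $d_2$ in $G$, so that $\coker A=I_X/(q)$. Choose a homotopy $(s_0,\dots,s_3)$ for multiplication by $q$ on \eqref{res}. After averaging it with its dual we have $s_2=s_1^*$. Necessarily $s_0(1)=e$. So $s_1(e)$ is an element of $\ker d_2$ of degree $4$, hence zero. With $A'=s_1|_G$, the homotopy relation on $F_2$ becomes
\[
A'A+A^*A'^*=q.
\]
Write $F_2=W_1\otimes S(-4)$, where $W_1$ is a quadratic space of dimension $8n+2m$. Let $L=\Hom(G(3),S)$ and give $G(3)\oplus L$ the hyperbolic form. The relation says that the square matrix
\[
\psi=(A,A'^*)\colon W_1\otimes S(-1)\to G(3)\oplus L
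\]
satisfies $\psi^*\psi=q$. The quotient of its target by $\im\psi+L$ is $(I_X/(q))(3)$.

It remains to bring $\psi$ into the required form. The adjoint $\psi^*$ is injective, and it is constant on the isotropic summand $S(1)^m\subset G(3)$. So it maps this summand onto $W_2\otimes S(1)$, where $W_2\subset W_1$ is isotropic of dimension $m$. Choose an isotropic subspace $W_3$ dual to $W_2$. Then $\psi(W_2)$ generates $qS(1)^m$, while $\psi(W_3)$ generates an isotropic submodule $S(-1)^m$ that pairs perfectly with $S(1)^m$. The orthogonal complement of $S(1)^m\oplus S(-1)^m$ is free on $8n$ generators of degree $0$, so it can be identified with $U\otimes S$. By adjointness $\psi$ maps $W=(W_2\oplus W_3)^\perp$ into it. This restriction is $\fie$.
\end{proof}

\begin{prop}\label{deform}
Let $\MM$ be an irreducible variety of Clifford modules. All the threefolds presented by pairs $(\fie,L)$ with $\fie\in\MM$ belong to the same family.
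\end{prop}
\begin{proof}
By Proposition~\ref{rank} we may assume that $\rk q\ge5$ on $\MM$. The pairs with $L$ odd are parametrised by an irreducible variety. So any two presenting pairs occur, at points $t_0$ and $t_1$, in a family of odd pairs over a smooth connected curve $T$.

Let $X$ be the threefold presented at $t_0$, let $\pi$ be a uniformiser at $t_0$, and put $P=(S\otimes\oo_{T,t_0})/(q)$. The element $\pi$ is prime in $P$. The ring $P[1/\pi]$ is factorial by the Klein--Nagata theorem, since $\rk q\ge5$. Hence $P$ is factorial. Let $M$ be the $P$-module $M(\fie,L)$. At a smooth point of the special fibre outside the cone over $X$, the fibre of $M$ has dimension $1$. By semicontinuity and parity the same holds nearby, so $M$ is invertible there.

The module $\Hom(M,P)$ is therefore reflexive of rank one, hence free. A homogeneous generator $g$ is an isomorphism wherever $M$ is invertible. Modulo $\pi$ it gives a map $I_X/(q)\to S/(q)$, which by normality is multiplication by a form. This form has no zeros in codimension one, so it is a nonzero constant. In particular $g$ is injective modulo $\pi$. It follows that $P/g(M)$ has no $\pi$-torsion, so it is a flat deformation of $S/I_X$.

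The generic fibre of this deformation depends only on the pair over $\C(T)$. So the two threefolds are specialisations of the same point of the Hilbert scheme.
\end{proof}

\subsection{Standard modules}
The next lemma is a self-dual form of Kn\"orrer periodicity.

\begin{lem}\label{knorrer}
Let $V=V_0\oplus K$ and $q=q_0+q_K$, with $q_0$ nondegenerate on $V_0$. Up to isometries of $U$ and $W$, Clifford modules with form $q$ correspond to the following data, compatibly with direct sums and with variation of the matrices and of $q_K$.
\begin{enumerate}
\item[(i)] If $\dim V_0=6$: pairs $(\alpha,\beta)$ of symmetric $n\times n$ matrices of linear forms on $K$ with $\alpha\beta=q_K\,\mathrm{id}$, up to the action $(g\alpha g^t,(g^t)^{-1}\beta g^{-1})$ of $GL_n$. A reflection of $V_0$ exchanges $\alpha$ and $\beta$.
\item[(ii)] If $\dim V_0=4$ and $q_K\ne0$: pairs $(A,A')$ of $2n\times n$ matrices of linear forms on $K$ with $AA'^t-A'A^t=q_KJ$, up to symplectic changes of bases. Here $J$ is a fixed invertible skew matrix. For $k\in K$ we have $\rk\fie(k)=4\rk(A|A')(k)$.
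\end{enumerate}
\end{lem}
\begin{proof}
On $U\oplus W$ consider the self-adjoint operators $\gamma(v)=\fie(v)+\fie(v)^*$ and $\epsilon=(1,-1)$. They anticommute, and $\gamma(v)^2=q(v)$. The Clifford algebra of $V_0$ is the matrix algebra of a space $\Delta$ of dimension $8$, respectively $4$. So $U\oplus W=\Delta\otimes N$. The bilinear form on $\Delta$ that makes $V_0$ self-adjoint is unique up to scale and is skew in both cases. Hence $N$ is symplectic.

Let $\omega$ be a volume element of this Clifford algebra with $\omega^2=1$. The operators $a(k)=\omega\gamma(k)$ for $k\in K$ and $\epsilon'=\omega\epsilon$ commute with $V_0$, so they act on $N$. They satisfy
\[
a(k)^2=q_K(k),\qquad \epsilon'^2=1,\qquad a(k)\epsilon'=-\epsilon'a(k),
\]
and they determine $\gamma$ and $\epsilon$.

In case (i), $\omega$ is skew-adjoint, hence so are $a(k)$ and $\epsilon'$. The eigenspaces of $\epsilon'$ are then dual isotropic subspaces, and the two blocks $\alpha,\beta$ of $a$ are symmetric. A reflection changes the sign of $\omega$ and so exchanges the eigenspaces. In case (ii) these operators are self-adjoint. The eigenspaces are symplectic, and both have dimension $2n$ because $q_K\ne0$. The blocks of $a$ are a symplectic similitude $(A|A')$ with multiplier $q_K$ and its adjoint. All the steps are reversible.
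\end{proof}

Take $\dim V_0=6$. Let $V_8=V_0\oplus\langle e_+,e_-\rangle$ carry the form $q_0+xy$, and let $\mu$ be the Clifford module on $V_8$ given by the $1\times1$ matrices $(x,y)$. It is the Clifford multiplication between the two half-spin representations of $\Spin(V_8)$. For linear forms $l,l'$ on $K=\C^2$ put
\[
\fie[l,l'](v_0+k)=\mu\bigl(v_0+l(k)e_++l'(k)e_-\bigr).
\]
This module has form $q_0+ll'$. For $0\le b\le n/2$ we define the \emph{standard modules}
\[
\fie_{8,b}=\fie[x,y]^{\oplus(n-b)}\oplus\fie[y,x]^{\oplus b},\qquad
\fie_{6,b}=\bigoplus_{i\le n-b}\fie[l_i,0]\oplus\bigoplus_{i>n-b}\fie[0,l_i],
\]
where $x,y$ is a basis of $K^*$ and $l_1,\dots,l_n\in K^*$ are pairwise independent. The first index is the rank of $q$. Let $\MM_{r,b}$ be the set of all modules obtained from the $\fie_{r,b}$ by the action of $GL(V)\times O(U)\times O(W)$.

\begin{prop}\label{closure}
If $(\fie,L)$ presents a threefold of type $n$, then $\fie$ lies in the closure of some $\MM_{r,b}$. For $n\le2$ one can take $r=8$.
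\end{prop}
\begin{proof}
We first prove the conclusion for every Clifford module with $\rk q\ge6$, using Lemma~\ref{knorrer}(i).

\emph{Rank $7$ or $8$.} Write $q_K=u^2-\lambda w^2$. Acting by $GL_n$ we arrange that $\alpha=u+w\nu$ and $\beta=u-w\nu$, where $\nu$ is a symmetric matrix with $\nu^2=\lambda$. If $\lambda\ne0$, then $\nu$ is orthogonally diagonalisable, so $\fie$ lies in some $\MM_{8,b}$. If $\lambda=0$, then $\rk\nu\le1$ because $n\le3$. So $\nu=zz^t$ with $z^tz=0$. This is a limit of the matrices $zz^t-\frac12(z^tz)\,\mathrm{id}$ with $z^tz\ne0$, whose squares are nonzero scalars.

\emph{Rank $6$.} Here $\alpha\beta=0$. Since $n\le3$, we may assume that $\beta$ has rank at most $1$ everywhere. If $\beta=0$, then $\alpha$ is an arbitrary pencil of symmetric matrices. Otherwise $\beta=l\,zz^t$ for a constant vector $z$, and $\alpha$ is an arbitrary pencil with $\alpha z=0$. A general pencil is diagonalisable, so $\fie$ is a limit of standard modules with $r=6$. For $n\le2$ these are in turn the limits, as $t\to0$, of
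\[
\fie[l_1,tl_2],\qquad \fie[l_1,tl_2]\oplus\fie[l_2,tl_1],\qquad \fie[l_1,tl_2]\oplus\fie[tl_1,l_2],
\]
whose forms have rank $8$.

\emph{Rank $5$.} By Proposition~\ref{rank} this is the only remaining case, and it suffices to deform $\fie$ to rank $6$. Apply Lemma~\ref{knorrer}(ii), with $q_K=w^2$. By Lemma~\ref{surfaces}, a general point $k$ of the vertex plane $\{w=0\}\subset\PP(K)$ is not on $X$. The fibre of $M(\fie,L)$ at $k$ has dimension $1$, so $\rk\fie(k)\ge4n-1$. Hence $(A|A')(k)$ has rank $n$, and its kernel is maximal isotropic. After a symplectic change of basis, $A(k)$ has rank $n$. Then $A$ has rank $n$ outside a subset of codimension $2$ in $K$.

Let $S'=\Sym K^*$. By the Buchsbaum--Eisenbud exactness criterion, the complex
\[
0\to S'(-2)^n\xrightarrow{\ A\ }S'(-1)^{2n}\xrightarrow{A^tJ^{-1}}S'^{\,n}
\]
resolves a Cohen--Macaulay module $P$ of codimension $2$ and degree $n$. We have $w^2P=0$, so $wP$ is a quotient of $P/wP$ and has degree at most $n/2<2$. As a submodule of $P$ it is unmixed. Thus $wP$ is zero or is annihilated by the ideal of a line. In either case $wlP=0$ for some linear form $l$ independent of $w$.

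A homotopy for $wl$ gives matrices of linear forms with $AY_1+Y_2A^tJ^{-1}=wl$. Multiplying by $J$ and taking the skew part, we obtain $A''$ with $AA''^t-A''A^t=wlJ$. The pair $(A,A'+tA'')$ has $q_K=w(w+tl)$, so it is the required deformation.
\end{proof}

The group $O(U)\times O(W)$ permutes the irreducible components of $\overline{\MM}_{r,b}$ transitively and does not change the threefold presented. So Propositions~\ref{structure}, \ref{deform} and \ref{closure} give the following.

\begin{cor}\label{bound}
The threefolds presented by modules in a given $\overline{\MM}_{r,b}$ lie in one family. The threefolds of type $1$, $2$, $3$ lie in at most $1$, $2$, $4$ families respectively.
\end{cor}

\section{The table}

Table~\ref{table} lists the families. Nos.~1--8, with their numbering and Hodge numbers, are taken from \cite[Table 1]{CGKK}. In degree $19$, the symbol $X(\fie)$ stands for the closure of the set of smooth points $x\in Q$ with $\dim(\im\fie(x)\cap L)=3$, where $L\subset U=\C^{24}$ is a general odd Lagrangian. Nos.~19a and 19c are the two constructions on a smooth quadric from \cite{KKRSSY}.

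\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccl}
\hline
No. & Deg. & $h^{1,1}$ & $h^{1,2}$ & General member\\
\hline
1 & 14 & 2 & 86 & anticanonical divisor of $\PP^1\times\PP^3$\\
2 & 15 & 1 & 76 & cubic section of a quintic del Pezzo fourfold\\
3 & 16 & 1 & 65 & intersection of four quadrics\\
4 & 17 & 1 & 55 & type $1$\\
5 & 17 & 2 & 58 & rank one locus of a $3\times3$ matrix with one row of quadrics\\
6 & 17 & 2 & 54 & fibration in sextic K3 surfaces on a cubic scroll\\
7 & 18 & 1 & 46 & type $2$\\
8 & 18 & 1 & 45 & type $2$\\
19a & 19 & 1 & 35 & $X(\fie_{8,0})$\\
19b & 19 & 1 & 36 & $X(\fie_{6,1})$\\
19c & 19 & 1 & 37 & $X(\fie_{8,1})$\\
19d & 19 & 1 & 38 & $X(\fie_{6,0})$\\
\hline
\end{tabular}
\medskip
\caption{The families of degree at most $19$}\label{table}
\end{table}

The entries of a given degree have different Euler numbers. For $d\le18$, Theorem~\ref{main} therefore only requires an upper bound on the number of families. For $d=19$ we must also prove existence and compute the Hodge numbers.

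\section{The families}

We prove Theorem~\ref{main} degree by degree, following the cases of \S\ref{betti}.

\subsection{Degree 14}
Green's $K_{p,1}$ theorem \cite[Thm.~3.c.1]{G} says that a nondegenerate manifold of codimension $p+1$ and degree at least $p+4$ with $\Tor_p(S/I,\C)_{p+1}\ne0$ is a divisor in a variety of minimal degree. So $X$ lies on a fourfold $Y$ of degree $4$, cut out by the six quadrics.

Suppose that $Y$ is a cone with vertex $y$. The six quadrics are singular at $y$ and $I_X$ has only three other generators, so $y\notin X$. Projection from $y$ then maps $X$ finitely onto a threefold of degree $4$. This is impossible, as $4\nmid14$. Hence $Y=\PP^1\times\PP^3$. If $X$ has bidegree $(a,b)$, then $a+3b=14$ and $0=K_XH^2=(b-4)(14-4b)$. So $(a,b)=(2,4)$, and there is one family.

\subsection{Degree 15}
Let $f$ be the cubic generator. If the five quadrics cut out a threefold, then four of them link $X$ to a $\PP^3$. In that case $I_X$ has five generators, contrary to (b). So the zero set of the quadrics has a component $Y$ of dimension $4$. Then $X=Y\cap\{f=0\}$ as sets, and $I_X=I_Y+(f)$. Since $f$ is regular modulo $I_Y$, the ring $S/I_Y$ is Gorenstein of codimension $3$ with $h$-vector $(1,3,1)$. By \cite{BE}, $I_Y$ is generated by the Pfaffians of a skew $5\times5$ matrix of linear forms. So there is one family.

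\subsection{Degree 16}
The complete intersections of four quadrics form one family.

\subsection{Degree 17 no.~4}
The threefolds of type $1$ lie in one family, by Corollary~\ref{bound}.

\subsection{Degree 17 nos.~5 and 6}
We show that case (d) gives at most two families. All quadrics containing $X$ are irreducible, so the three coefficients of a linear syzygy are independent. The quadrics are therefore the minors of a $1$-generic $2\times3$ matrix $(x_{ij})$, and they define a cubic scroll $Y$ of dimension $5$. On $X$ we factor $x_{ij}=t_ib_j$. Here $\langle t_1,t_2\rangle\subset H^0(D)$ has no fixed components, and $b_j\in H^0(R)$ with $R=H-D$.

\begin{lem}
The scroll $Y$ is the cone over $\PP^1\times\PP^2$ with vertex a line $\ell$. Moreover $\iota=0$, and $(\delta,c)$ is $(7,1)$ or $(6,0)$.
\end{lem}
\begin{proof}
The quadrics through $\Sigma$ vanish in codimension $2$, so $h^0(\Sigma,D)=2$ and $h^0(\Sigma,R)=3$. By \eqref{RR}, on $\Sigma$ we have
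\[
\delta=6+c+2\iota,\qquad DR=6+2\iota,\qquad R^2=5-c-4\iota.
\]
The scroll has type $(3,0,0,0,0)$, $(2,1,0,0,0)$ or $(1,1,1,0,0)$. In the first case $H-3D$ is effective, although $3\delta>17$. So the vertex has dimension at most $2$. It contains the common zeros of the $b_j$, and $X$ contains no plane. Hence the $b_j$ have no common component, and $R$ is nef on $\Sigma$. In the second case $R-D$ is effective, although $R(R-D)<0$ on $\Sigma$. So the third case holds.

The base scheme $B$ is a subscheme of $\ell$, so $c\le1$. The $b_j$ satisfy no quadratic relation on $\Sigma$, because no quadric in $x_{11},x_{12},x_{13}$ is a combination of the minors. As $\Sigma$ is regular, the net $|R|$ is then not composed with a pencil. As $\Sigma$ is not rational, $R^2\ge2$. Hence $\iota=0$.
\end{proof}

\begin{prop}
The threefolds with $(\delta,c)=(7,1)$ lie in one family.
\end{prop}
\begin{proof}
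Here $B=\ell$, and the ideal of $\ell$ in $X$ equals both $(t_1,t_2)$ and $(t_1,t_2)(b_1,b_2,b_3)$. So the $b_j$ have no common zero and define a morphism $X\to\PP^2$. Its general fibre is a smooth curve of degree $R^2H=4$ with trivial canonical bundle. It is therefore an elliptic quartic spanning a $\PP^3$. A general member of $|R|$ is integral, so $H^1(X,-R)=0$. Since $\iota=0$, we get $H^1(X,D)=0$. Therefore
\[
h^0(X,H+D)=2+h^0(\Sigma,K_\Sigma+D)\ge2+8+\tfrac12(\delta+c)=14.
\]

Let $T=\C[t_1,t_2,b_1,b_2,b_3,a_1,a_2]$, where $a_1,a_2$ are the remaining coordinates of $\PP^7$. We grade $T$ by $\deg t_i=D$, $\deg b_j=R$ and $\deg a_i=D+R$. Then:
\begin{itemize}
\item[$(*)$] no nonzero element of $T$ of degree $iD+jR$ vanishes on $X$ if $i\le1$, or if $i=2$ and $j\le2$.
\end{itemize}
For $i\le1$ this holds because the general fibre spans $\PP^3$. For $i=2$ it holds because every quadric through $X$ contains $Y$.

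Since $\dim T_{H+D}=13$, there is a section $z\in H^0(X,H+D)$ that does not come from $T$. By projective normality $zb_j=q_j$ on $X$, for some $q_j\in T_{2H}$. The cross product $\mathbf p=\mathbf q\times\mathbf b\in T^3$ has degree $2D+3R$ and vanishes on $X$. It is nonzero by the choice of $z$.

Suppose that $\mathbf p=\sigma\mathbf p'$ with $\sigma$ nonconstant. By $(*)$, $\mathbf p'$ does not vanish on $X$, so $\sigma$ does. From $\mathbf p'\cdot\mathbf b=0$ we get $\mathbf p'=\mathbf q'\times\mathbf b$. Then $\sigma\mathbf q'$ is a nonzero vector of degree $2H$ vanishing on $X$, contrary to $(*)$.

So $\mathbf p$ vanishes in codimension $2$. Thus the $2\times2$ minors of the matrix with rows $(x_{1j})$, $(x_{2j})$, $(q_j)$ define a scheme of dimension $3$ containing $X$. By \cite{GN} it is Cohen--Macaulay of degree $17$, so it equals $X$. Matrices with these degrees form an irreducible variety, and the proposition follows.
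\end{proof}

\begin{prop}
The threefolds with $(\delta,c)=(6,0)$ lie in one family.
\end{prop}
\begin{proof}
The pencil has no base points, so $X$ embeds in the resolution $\tilde Y=\PP(\oo^2\oplus\oo(1)^3)\to\PP^1$ of $Y$. We write $D$ also for the fibre class of $\tilde Y$. A general fibre $X_t$ is a smooth sextic surface spanning $\PP^4$ with trivial canonical bundle. So it is a K3 surface, and a complete intersection of type $(2,3)$. For all $t$ and $j$ we have
\[
\coker\bigl(H^0(X,jH)\to H^0(X_t,jH)\bigr)=H^1(X,jH-D),\qquad H^1(X_t,jH)=H^2(X,jH-D).
\]
The right-hand sides do not depend on $t$, so they vanish. Hence every $X_t$ is aG of codimension $2$ in $\PP^4$, and so is a complete intersection of type $(2,3)$.

By base change, the quadrics form a divisor $Z\in|2H+aD|$ on $\tilde Y$, and $X\in|\oo_Z(3H+bD)|$. The degree gives $18+3a+2b=17$. Adjunction, with $K_{\tilde Y}=-5H+D$, gives $a+b=-1$. So $(a,b)=(1,-2)$.

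The preimage of $\ell$ is $\PP^1\times\ell$. The class $3H-2D$ is negative on the curves $\PP^1\times\{y\}$, and $X$ contains none of them because $H$ is ample on $X$. So $Z$ contains none of them. Hence $Z$ meets $\PP^1\times\ell$ in a smooth rational curve, on which $3H-2D$ has degree $-1$.

For any $Z$ with this property, multiplication by its equation is an isomorphism $H^1(H-3D)\to H^1(3H-2D)$ on $\PP^1\times\ell$. Pushing forward to $\PP^1$ shows that restriction from $\tilde Y$ to $\PP^1\times\ell$ is surjective on the first group and bijective on the second. It follows that $\oo_Z(3H-2D)$ has no higher cohomology. So the pairs $(Z,X)$ lie in a projective bundle over an open subset of $|2H+D|$, which is irreducible.
\end{proof}

\subsection{Degree 18}
By Corollary~\ref{bound} there are at most two families. They are nos.~7 and 8.

\subsection{Degree 19}
Now $n=3$ and $\dim U=\dim W=24$.

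\begin{thm}\label{main19}
For $(r,b)=(8,0)$, $(6,1)$, $(8,1)$, $(6,0)$, the variety $X(\fie_{r,b})$ is an aG Calabi--Yau threefold of degree $19$, with $h^{1,1}=1$ and $h^{1,2}=35$, $36$, $37$, $38$ respectively. Up to projective equivalence these threefolds are the general members of four families, and there is no other family of degree $19$.
\end{thm}

\begin{rem}\label{correction}
The main theorem of \cite{CGKK} assigns the Hodge numbers $(2,37)$ and $(2,36)$ to the two smoothings of an unprojection $X_{19}$. By Theorem~\ref{main19}, these Hodge numbers do not occur. The corresponding Euler numbers $-70$ and $-68$ follow from the $28$ nodes found there, independently of the Picard number. They identify the smoothings as nos.~19b and 19a, with Hodge numbers $(1,36)$ and $(1,35)$.
\end{rem}

\subsubsection{The proof of Theorem \ref{main19}}
We establish existence, compute the Euler numbers, and then count parameters.

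\begin{prop}\label{exist}
Let $\fie=\fie_{r,b}$ and let $L\subset U$ be a general odd Lagrangian. Then $X(\fie)$ is an aG Calabi--Yau threefold of degree $19$, presented by $(\fie,L)$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the sheaf of $M(\fie,L)$ on $Q$, and let $\EE\subset U\otimes\oo_Q$ be the image of $\fie$. For $r=6$, let $p_i$ be the point $l_i=0$ of the vertex line $\PP(K)$.

Away from the $p_i$, the sheaf $\EE$ is a maximal isotropic subbundle. In the orthogonal Grassmannian, the conditions $\dim(\EE_x\cap L)\ge3$ and $\dim(\EE_x\cap L)\ge5$ have codimension $3$ and $10$. We apply Kleiman's transversality theorem on the smooth locus of $Q$ and on the punctured vertex line. It shows that, away from the $p_i$, the sheaf $\mathcal C$ is invertible outside a smooth threefold contained in the smooth locus. Along this threefold, $\mathcal C$ is locally the cokernel of a skew $3\times3$ matrix whose entries are its equations (cf.~\cite{EPW}). So $\mathcal C$ is locally isomorphic to its ideal.

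Now let $p=p_i$. Write $\fie=\fie'\oplus\fie''$ and $U=U'\oplus U''$, where $\fie'$ is the $i$th summand. Then $\fie'=\mu\circ s$, for a linear map $s\colon V\to V_8$ with kernel $p$. The image of $s$ is $e^\perp$, where $e=e_+$ if $i\le3-b$ and $e=e_-$ otherwise. Near $p$, the sheaf $\EE''=\im\fie''$ is a subbundle, and $L\cap\EE''_p=0$. So the image $L'$ of $L\cap(U'\oplus\EE'')$ in $U'$ is a maximal isotropic subbundle, and
\[
\mathcal C=U'/(L'+\im\fie').
\]
The fibre $L'_p$ is general of odd parity.

Use the model in which $U'=\Lambda^1\C^4\oplus\Lambda^3\C^4$, and $\mu(f,g)$ is contraction with $f\in(\C^4)^*$ plus wedge product with $g\in\C^4$. The subspace $\Lambda^3\C^4$ is odd, and $\Spin(V_8)$ maps onto $SO(U')$. So there is a holomorphic germ $\tau\colon(\PP^7,p)\to\Spin(V_8)$ with $\tau L'=\Lambda^3\C^4$ on $Q$, and we may take $\tau(p)$ general. Write $\tau s=(f,g)$. Then $q=\sum f_jg_j$, and $\mathcal C$ is the quotient of $\oo^4$ by $g$ and by the Koszul relations of $f_1,\dots,f_4$.

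The maximal isotropic subspace $\Pi=\tau(p)^{-1}\{f=0\}$ of $V_8$ does not contain $e$. So $\Pi+e^\perp=V_8$, and the $f_j$ have independent differentials at $p$. Thus $\mathcal C\cong(f_1,\dots,f_4)/(q)$ is again the ideal of a smooth threefold. For later use we note that $s$ identifies its tangent space at $p$ with $\Pi\cap e^\perp$.

We conclude that $\mathcal C=\II_{X/Q}(k)$ for some $k$, where $X=X(\fie)$ is smooth. The sheaf $\EE$ has the resolution
\[
0\to U\otimes\oo_{\PP^7}(-2)\xrightarrow{\fie^*}W\otimes\oo_{\PP^7}(-1)\to\EE\to0,
\]
so it is arithmetically Cohen--Macaulay on $Q$. Away from the $p_i$ it is a sum of three pull-backs of spinor bundles, so $c_1(\EE)=-6H$. The kernel of $\EE\to(U/L)\otimes\oo_Q$ is reflexive and is dual to $\mathcal C$ outside $X$. Hence it is $\oo_Q(-k)$. Comparing first Chern classes gives $k=3$, and we obtain
\begin{equation}\label{pf}
0\to\oo_Q(-6)\to\EE(-3)\to\oo_Q(-3)^{12}\to\II_{X/Q}\to0.
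\end{equation}
Therefore $H^i_*(\II_{X/Q})=0$ for $i=1,2,3$, and \eqref{pf} is exact on global sections in all twists. So $M(\fie,L)=(I_X/(q))(3)$, and $S/I_X$ is Cohen--Macaulay with Hilbert series
\[
\frac{(1-t^2)(1-12t^3-t^6)+24(t^4-t^5)}{(1-t)^8}=\frac{1+4t+9t^2+4t^3+t^4}{(1-t)^4}.
\]
In particular $X$ is nonempty, connected and of degree $19$. A graded Cohen--Macaulay domain with symmetric $h$-vector is Gorenstein \cite[Thm.~4.4]{St}. The numerator has degree $4$, so $K_X=0$.
\end{proof}

\begin{prop}\label{euler}
For $(r,b)=(8,0)$, $(6,1)$, $(8,1)$, $(6,0)$, the Euler number of $X=X(\fie_{r,b})$ is $-68$, $-70$, $-72$, $-74$ respectively.
\end{prop}
\begin{proof}
Let $r=8$. From $c(T_Q)=1+6H+16H^2+24H^3+\cdots$ and $c_2(X)H=58$ we get
\[
[X]^2=c_3(N_{X/Q})=24\cdot19-6\cdot58-e(X)=108-e(X).
\]
Write $[X]=aP+a'P'$, where $P,P'$ are the two classes of $3$-planes. Then $a+a'=19$ and $[X]^2=2aa'$. The bundle $\EE$ is the sum of $3-b$ copies of one spinor bundle and $b$ copies of the other. The two spinor bundles have $c_3=-2P$ and $c_3=-2P'$ \cite{O}. Taking $\mathrm{ch}_3$ in \eqref{pf} modulo $H^3=P+P'$ gives $|a-a'|=3-2b$. So $[X]^2=176$ for $b=0$ and $[X]^2=180$ for $b=1$, as required.

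Let $r=6$. Let $\tilde Q$ be the blow-up of $Q$ along the vertex line, with exceptional divisor $E$. It is a $\PP^2$-bundle over the smooth quadric $Q_4\subset\PP(V_0)$. The threefold $X$ meets the line only at the $p_i$, and is not tangent to it because $e\notin\Pi$. So its strict transform $\tilde X$ is the blow-up of $X$ at three points.

The exceptional plane over $p_i$ maps to the plane of $Q_4$ given by the projection $\Pi_0\subset V_0$ of $\Pi\cap e^\perp$. The subspace $\Pi$ lies in a fixed ruling of $V_8$, and $\Pi_0\oplus\C e$ lies in the other one. On the other hand, $\Pi_0\oplus\C e_+$ and $\Pi_0\oplus\C e_-$ always lie in opposite rulings. So $3-b$ of the three planes belong to one ruling of $Q_4$, and $b$ belong to the other.

Let $\sigma,\sigma',\lambda$ be the pull-backs of the classes of the two planes and of a line in $Q_4$. The classes $H^3,\lambda,E\sigma,E\sigma'$ form a basis of $H^6(\tilde Q,\mathbb Q)$. Their only nonzero products are
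\[
H^6=2,\qquad H^3\lambda=(E\sigma)^2=(E\sigma')^2=1.
\]
We have $\tilde XH^3=19$ and $\tilde X\lambda=\frac12\tilde X(H-E)^3=8$. Hence
\[
[\tilde X]=8H^3+3\lambda+(3-b)E\sigma+bE\sigma',\qquad[\tilde X]^2=176+(3-b)^2+b^2.
\]
On $\tilde X$ we have $HE=0$ and $E^3=3$. Moreover $c(T_{\tilde X})=c(T_X)(1+E)(1-E)^3$ and
\[
c(T_{\tilde Q})|_{\tilde X}=\frac{(1+H-E)^6(1+H)^2(1+E)}{1+2H-2E}=\frac{(1+H)^8}{1+2H}\cdot\frac{(1-E)^6(1+E)}{1-2E}.
\]
The cubic term of $(1-E)^3/(1-2E)$ is $E^3$. So $[\tilde X]^2=c_3(N_{\tilde X/\tilde Q})=111-e(X)$. This gives $e(X)=-74$ for $b=0$ and $e(X)=-70$ for $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main19}]
By Propositions~\ref{exist} and~\ref{euler}, the $X(\fie_{r,b})$ lie in four distinct families $\mathcal H_{r,b}$. By Corollary~\ref{bound} there are no others, and every member of $\mathcal H_{r,b}$ is presented by a module in $\overline{\MM}_{r,b}$.

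We bound $\dim\mathcal H_{r,b}$. The group $O(U)\times O(W)$ has dimension $552$. Fix $q$ and a splitting as in Lemma~\ref{knorrer}(i). The modules in $\MM_{r,b}$ with form $q$ correspond to the $GL_3$-translates of the standard pairs $(\alpha,\beta)$, up to exchanging $\alpha$ and $\beta$. This does not depend on the splitting, as one sees on each of the three summands. Let $\rho$ be the dimension of this set of pairs.

For $r=8$ the set is a finite union of orbits with stabiliser $O_{3-b}\times O_b$. For $(6,0)$ it consists of general pencils $\alpha$. For $(6,1)$, the matrix $\beta=l\,zz^t$ depends on $4$ parameters, and then $\alpha$ depends on $6$. Since $\dim\MM_{r,b}\le552+\dim\{q\}+\rho-9$, we obtain:
\[
\begin{array}{c|cccc}
(r,b)&(8,0)&(6,1)&(8,1)&(6,0)\\ \hline
\dim\{q\}&36&33&36&33\\
\rho&6&10&8&12\\
\text{bound for }\dim\MM_{r,b}-552&33&34&35&36
\end{array}
\]

The Lagrangian adds $66$ parameters, and a presenting pair determines its threefold. The group $O(U)\times O(W)\times\C^*$, where $\C^*$ rescales $\fie$, acts on the pairs presenting a given $X$. We check that its stabilisers are finite. If $(g_U,g_W,t)$ fixes a pair, then $t^2=1$ because $q$ is fixed. The element $g_U$ induces an automorphism of $I_X/(q)$, so it acts on $U/L$ by a scalar. The map $W\to(U/L)\otimes V^*$ is injective, since the twelve cubics have $24$ linear relations modulo $q$. So $g_W$ is a scalar, that is $g_W=\pm1$. Finally $g_W$ and $t$ determine $g_U$.

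It follows that $\dim\mathcal H_{r,b}\le\dim\MM_{r,b}+66-553$, which is at most $98$, $99$, $100$, $101$ respectively. So $h^{1,2}$ is at most $35$, $36$, $37$, $38$. By Proposition~\ref{euler}, $h^{1,1}=h^{1,2}+e/2\le1$ in each case. Hence $h^{1,1}=1$ and all the bounds are attained. The modules in $\overline{\MM}_{r,b}\setminus\MM_{r,b}$ depend on fewer parameters, so a general member of $\mathcal H_{r,b}$ is presented by a module in $\MM_{r,b}$ and a general $L$. This proves Theorem~\ref{main19}, and with it Theorem~\ref{main}.
\end{proof}

\subsection{Degree 20}
We do not settle this case. These threefolds lie on no quadric, so Proposition~\ref{structure} does not apply to them. The list of \cite{CGKK} contains one family of degree $20$, given by the $3\times3$ minors of a $4\times4$ matrix of linear forms.

\begin{prob}
Determine the families of aG Calabi--Yau threefolds of degree $20$ in $\PP^7$.
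\end{prob}

\begin{thebibliography}{KKRSSY}
\bibitem[BE]{BE} D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.
\bibitem[BEH]{BEH} R.-O.~Buchweitz, D.~Eisenbud, J.~Herzog, \emph{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math. 1273, Springer, 1987, 58--116.
\bibitem[CGKK]{CGKK} S.~Coughlan, {\L}.~Go{\l}\k{e}biowski, G.~Kapustka, M.~Kapustka, \emph{Arithmetically Gorenstein Calabi--Yau threefolds in $\PP^7$}, arXiv:1609.01195.
\bibitem[E1]{E1} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem[E2]{E2} D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. 110 (1988), 541--575.
\bibitem[EPW]{EPW} D.~Eisenbud, S.~Popescu, C.~Walter, \emph{Lagrangian subbundles and codimension 3 subcanonical subschemes}, Duke Math. J. 107 (2001), 427--467.
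\bibitem[G]{G} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem[GN]{GN} T.~Gulliksen, O.~Neg{\aa}rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris 274 (1972), 16--18.
\bibitem[KK]{KK} G.~Kapustka, M.~Kapustka, \emph{Calabi--Yau threefolds in $\PP^6$}, arXiv:1306.5628.
\bibitem[KKRSSY]{KKRSSY} G.~Kapustka, M.~Kapustka, K.~Ranestad, H.~Schenck, M.~Stillman, B.~Yuan, \emph{Quaternary quartic forms and Gorenstein rings}, arXiv:2111.05817.
\bibitem[Kn]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.
\bibitem[O]{O} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988), 301--316.
\bibitem[R]{R} M.~Reid, \emph{Gorenstein in codimension 4: the general structure theory}, Adv. Stud. Pure Math. 65 (2015), 201--227.
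\bibitem[SSY]{SSY} H.~Schenck, M.~Stillman, B.~Yuan, \emph{Calabi--Yau threefolds in $\PP^n$ and Gorenstein rings}, arXiv:2011.10871.
\bibitem[St]{St} R.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.
\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{Some finiteness results for Calabi--Yau threefolds}, arXiv:alg-geom/9708011.
\end{thebibliography}

\end{document}
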